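\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GP}{\textsl{General Position}}
\newcommand{\collapse}{\mathrm{coNP}\subseteq\mathrm{NP/poly}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Tight kernel bounds for finding points in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsl{General Position Subset Selection} we are given $n$ points in $\R^d$ and must find $k$ of them with no $d+1$ on a common hyperplane. Froese, Kanj, Nichterlein and Niedermeier gave a kernel with $O(k^3)$ points for the planar problem. They asked whether it can be improved, or whether a cubic, or even a quadratic, lower bound holds.

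We show that the exponent $3$ is optimal: there is no kernel with $O(k^{3-\varepsilon})$ points unless $\collapse$. For every fixed $d$ we use the Szemer\'edi--Trotter theorem to obtain a kernel with $O(k^{d^2-d+1})$ points, and we show that the resulting exponent $7$ in $\R^3$ is optimal under the same assumption. For $d\ge4$ we rule out kernels with $O(k^{d\lfloor d/2\rfloor-\varepsilon})$ points, so the best exponent grows quadratically with the dimension.
\end{abstract}

\section{Introduction}

In the \textsl{General Position Subset Selection} problem, or \GP{} for short, the input is a set of $n$ points in the plane and an integer $k$, and the task is to select $k$ of the points so that no three are collinear. The extremal version of the problem goes back to Erd\H{o}s~\cite{furedi,paynewood,baloghsolymosi}. The computational version is NP-complete and APX-hard~\cite{froese}, but it can be preprocessed efficiently when $k$ is small.

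The first kernel, due to Cao~\cite{cao}, has $O(k^4)$ points. Froese, Kanj, Nichterlein and Niedermeier~\cite{froese} reduced this to $15k^3$ points. For the dual parameter $n-k$ they gave a quadratic kernel and a matching lower bound. For the parameter $k$, their first open question asks whether the cubic kernel can be improved asymptotically, or whether a cubic or at least a quadratic lower bound can be proved. For comparison, the problem of covering points by $k$ lines has a kernel with $k^2$ points, and Kratsch, Philip and Ray~\cite{kpr} showed that this exponent is optimal.

In $\R^d$ one asks for $k$ points with no $d+1$ on a hyperplane. Boissonnat, Dutta, Ghosh and Kolay~\cite{bdgk} showed that this problem has a polynomial kernel for every fixed $d$, and they obtained tight bounds for the dual parameter.

\para{Incidence Bounds.}
The cubic kernel rests on a theorem of Payne and Wood~\cite{paynewood}. They bound the number of collinear triples with the Szemer\'edi--Trotter theorem~\cite{st} and deduce that a large set without very rich lines has a large subset in general position. Cardinal, T\'oth and Wood~\cite{ctw} extended this approach to $\R^d$. For covering problems, Afshani, Berglin, van Duijn and Nielsen~\cite{abdn} combine a kernel that limits the number of points on every flat with incidence bounds for dyadic ranges of richness. Our upper bound uses these techniques.

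\para{Our Results.}
All lower bounds below hold for every $\varepsilon>0$ and assume $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. They count points and place no restriction on the size of the coordinates.

We answer the question of Froese et al.\ by showing that planar \GP{} has no kernel with $O(k^{3-\varepsilon})$ points (Theorem~\ref{thm:tight}). In $\R^d$ we give a kernel with $O(k^{d^2-d+1})$ points (Theorem~\ref{thm:kernel}). This is $O(k^7)$ in $\R^3$, where we rule out $O(k^{7-\varepsilon})$ points (Theorem~\ref{thm:tight}). For $d\ge4$ we do not determine the exponent, but we show that it is at least $d\lfloor d/2\rfloor$ (Theorem~\ref{thm:high}). Our proofs do not use~\cite{bdgk}, and we have not checked the exponent stated there against these bounds.

The lower bounds come from point sets that act as read-only memories. Each stored bit is the presence or absence of one point, and a subset in general position can read one bit of its choice. In the plane we store $K^3$ bits on $O(K)$ lines, and in space we store $K^7$ bits on $O(K)$ planes.

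\section{Preliminaries}

\subsection{Definitions}

The dimension $d\ge2$ is fixed, and implicit constants may depend on it. We write $[K]=\{1,\dots,K\}$. A \emph{$j$-flat} is a $j$-dimensional affine subspace of $\R^d$. A set is in \emph{general position} if each of its subsets of size at most $d+1$ is affinely independent. For sets of more than $d$ points, this says that no hyperplane contains $d+1$ of them.

\begin{definition}[General Position Problem]
Given a finite set $P\subset\Q^d$ and an integer $k$, does $P$ contain $k$ points in general position?
\end{definition}

\subsection{Kernels}

As in~\cite{froese,kpr}, a \emph{kernel with $f(k)$ points} is a polynomial-time algorithm that maps an instance $(P,k)$ to an equivalent instance with at most $f(k)$ points.

An \emph{oracle communication protocol} has two players. The first holds the input, runs in polynomial time and must decide the input. The second has unlimited power but does not see the input. The \emph{cost} is the number of bits sent by the first player.

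\begin{theorem}[Dell and van Melkebeek~\cite{dvm}, Complementary Witness Lemma]\label{thm:dvm}
Let $L$ be a language and let $t$ be a polynomially bounded function with positive integer values. Suppose that a protocol of cost $O(t(s)\log t(s))$ decides, given $t(s)$ strings of length at most $s$, whether at least one of them is in $L$. Then $L\in\mathrm{coNP/poly}$.
\end{theorem}

The next lemma lets us count points instead of bits. The protocol is that of Kratsch et al.~\cite{kpr}.

\begin{lemma}\label{lem:protocol}
\GP{} on $N$ points has a protocol of cost $O(N\log N)$.
\end{lemma}
\begin{proof}
The answer depends only on $k$, which we may assume is at most $N$, and on the list of affinely dependent subsets of size at most $d+1$. This list is the zero pattern of $N^{O(1)}$ polynomials of bounded degree, namely sums of squares of minors, in the $dN$ coordinates. Since $m$ polynomials of degree at most $\Delta$ in $v$ variables have at most $\binom{m\Delta+v}{v}$ zero patterns~\cite{rbg}, there are $2^{O(N\log N)}$ possible lists.

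The first player sends $N$ and $k$. The second player finds the list by binary search: he repeatedly sends the lexicographic median of the remaining lists and is told the result of the comparison. He then sends the answer.
\end{proof}

\subsection{Incidence bounds}

\begin{theorem}[Szemer\'edi and Trotter~\cite{st}]\label{thm:st}
For $N$ points in the real plane and $r\ge2$, the number of lines containing at least $r$ of the points is $O(N^2/r^3+N/r)$.
\end{theorem}

The theorem holds equally in the real projective plane. We need a consequence for weighted points.

\begin{lemma}\label{lem:weighted}
Let $n\ge2$ and $\theta\le1$. Let $\nu$ assign weights in $[1/n,\theta]$, of total at most $1$, to finitely many points of the real projective plane. The sum of $\nu(x)\nu(y)\nu(z)$ over ordered triples of distinct points that lie on a line of weight at most $2\sqrt\theta$ is $O(\theta\log^5n)$.
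\end{lemma}
\begin{proof}
Let $\omega_i=\theta2^{-i}$, and let class $i$ consist of the points with weight in $(\omega_i,2\omega_i]$. There are $J=O(\log n)$ classes, and class $i$ has at most $1/\omega_i$ points. Lines of weight at most $J\theta$ contribute at most $J\theta$, because $x$ and $y$ determine the line.

On any other line $\ell$, some class $i$ has weight at least $\nu(\ell)/J>\theta$. If this class has $r$ points on $\ell$, then
\[
2\le r\le 2\sqrt\theta/\omega_i\qquad\text{and}\qquad \nu(\ell)\le2J\omega_ir .
\]
Fix $i$ and a power of two $\rho$, and consider the lines with $\rho\le r<2\rho$. By Theorem~\ref{thm:st}, the sum of $\nu(\ell)^3$ over these lines is
\[
O\!\left((J\omega_i\rho)^3\left(\frac1{\omega_i^2\rho^3}+\frac1{\omega_i\rho}\right)\right)
=O\bigl(J^3(\omega_i+\omega_i^2\rho^2)\bigr)=O(J^3\theta).
\]
There are $O(\log^2n)$ pairs $(i,\rho)$.
\end{proof}

\section{A kernel in every dimension}

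\para{Intuition.}
A point extends a partial solution exactly when a certain polynomial of degree less than $k^d$ does not vanish at it. It therefore suffices to keep a basis with respect to such polynomials, as in the sparsification method of Jansen and Pieterse~\cite{jp}. This leaves $k^{d^2}$ points, of which at most $k^{d^2-d}$ lie on any hyperplane. We show that a solution exists once there are more points than a large multiple of $k$ hyperplanes could hold.

\para{The algorithm.}
If $k\le d$ or $k>|P|$, solve the instance directly. Otherwise let $D=\binom{k-1}{d}$, and associate with each point the vector of values of all monomials of degree at most $D$. Compute a set $P'\subseteq P$ whose vectors form a basis for the span of all these vectors. If $|P'|\ge Ck^{d^2-d+1}$, where $C=C(d)$ is a large constant, output a trivial yes-instance. Otherwise output $(P',k)$.

\subsection{Analysis}

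\begin{lemma}\label{lem:basis}
The instances $(P,k)$ and $(P',k)$ are equivalent. For $0\le j\le d$, every $j$-flat contains at most $k^{dj}$ points of $P'$.
\end{lemma}
\begin{proof}
Let $S\subseteq P$ be a solution of size $k$ and let $p\in S\setminus P'$. Let $f$ be the product of the equations of the $D$ hyperplanes spanned by $S\setminus\{p\}$. Then $f(p)\ne0$. A polynomial of degree $D$ that vanishes on $P'$ vanishes on $P$, so $f(p')\neq0$ for some $p'\in P'$. Replacing $p$ by $p'$ gives another solution, and repeating this gives a solution inside $P'$.

The restrictions of the polynomials of degree at most $D$ to a $j$-flat form a space of dimension $\binom{D+j}{j}\le(D+1)^j\le k^{dj}$. The evaluations at the points of $P'$ on this flat are linearly independent functionals on that space.
\end{proof}

\begin{lemma}\label{lem:prob}
Let $Q\subset\R^d$ have $n\ge2$ points. Suppose that every hyperplane contains at most $hn$ of them and every $(d-2)$-flat at most $\theta n$, where $\theta\le1$. Then independent uniformly random points $x_0,\dots,x_d\in Q$ are affinely dependent with probability $O(h^d+\theta\log^5n)$.
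\end{lemma}
\begin{proof}
Let $\mu$ be the uniform measure on $Q$. Any $d-1$ points lie on a $(d-2)$-flat, so $x_1,\dots,x_d$ are dependent with probability at most $d\theta$. It remains to consider the event that they span a hyperplane $H$ and $x_0\in H$. Call $H$ \emph{rich} if $\mu(H)>2\sqrt\theta$.

Two hyperplanes intersect in measure at most $\theta$. Hence any distinct hyperplanes $H_1,\dots,H_m$ satisfy
\[
\sum_{i=1}^m\mu(H_i)\le1+m^2\theta/2 .
\]
For $m=\lceil1/\sqrt\theta\rceil$ rich hyperplanes this would give $2x\le1+x^2/2$ with $x=m\sqrt\theta\in[1,2]$, which is false. So there are fewer than $1/\sqrt\theta$ rich hyperplanes, and their measures sum to at most $3/2$. All $d+1$ points lie on a common rich hyperplane with probability at most $\frac32h^d$.

For the other hyperplanes, fix affinely independent $x_3,\dots,x_d$ and let $G$ be their affine hull, which is empty when $d=2$. Projection from $G$ maps $Q\setminus G$ to a projective plane. Points of this plane correspond to $(d-2)$-flats through $G$, and lines correspond to hyperplanes through $G$. The image $\nu$ of $\mu$ therefore has weights in $[1/n,\theta]$.

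With probability at most $2\theta$, the point $x_0$ lies in the affine hull of $G\cup\{x_1\}$ or of $G\cup\{x_2\}$. If it does not, and it lies on a hyperplane $H$ that is not rich, then the images of $x_0,x_1,x_2$ are distinct and lie on a line of weight at most $2\sqrt\theta$. By Lemma~\ref{lem:weighted} this has probability $O(\theta\log^5n)$.
\end{proof}

\begin{theorem}\label{thm:kernel}
For every fixed $d\ge2$, \GP{} in $\R^d$ has a kernel with $O(k^{d^2-d+1})$ points.
\end{theorem}
\begin{proof}
The algorithm runs in polynomial time. By Lemma~\ref{lem:basis} it suffices to show that $P'$ contains a solution when $n=|P'|\ge Ck^{d^2-d+1}$. The same lemma gives $n\le k^{d^2}$ and lets us apply Lemma~\ref{lem:prob} with
\[
h=\frac1{Ck}\qquad\text{and}\qquad\theta=\frac1{Ck^{d+1}} .
\]
Draw $2k$ independent samples from $P'$. The expected number of dependent $(d+1)$-tuples of samples is at most
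\[
(2k)^{d+1}\cdot O\!\left(\frac1{(Ck)^d}+\frac{\log^5k}{Ck^{d+1}}\right)=O(k/C).
\]
For large $C$, some outcome has at most $k$ such tuples. Delete one sample from each. At least $k\ge d+1$ samples remain, and any $d+1$ of them are affinely independent. They are therefore distinct and in general position.
\end{proof}

\section{Lower bounds from memories}

This section reduces the lower bounds to the construction of a geometric object that we call a memory. The reduction is a weak composition in the sense of Dell and Marx~\cite{dellmarx} and Hermelin and Wu~\cite{hw}.

\subsection{Generic points}

From now on we use homogeneous coordinates over a field $\F$ of rational functions over $\Q$, and we adjoin new indeterminates as needed. A \emph{point} is a nonzero vector of $\F^{d+1}$ up to scaling. A \emph{flat} is a linear subspace, its \emph{rank} is its dimension, and a \emph{hyperplane} has rank $d$. Points are in general position if any at most $d+1$ of them are linearly independent. Points carry labels, so repetitions are allowed. Merging repeated points does not change the answer to an instance.

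A \emph{generic point} of a flat is a linear combination of a basis with new indeterminates as coefficients. A \emph{generic hyperplane through} a proper flat $F$ is spanned by $F$ and $d-\operatorname{rank}F$ generic points of $\F^{d+1}$. A \emph{generic linear map} has new indeterminates as entries. An object is \emph{earlier} than a generic choice if it does not involve the indeterminates of that choice.

\begin{observation}\label{obs:generic}
\leavevmode
\begin{enumerate}
\item[(a)] A generic point of $F$ lies in an earlier flat $G$ only if $F\subseteq G$.
\item[(b)] A generic hyperplane through $F$ contains an earlier point only if $F$ contains it.
\item[(c)] If $S$ is in general position and a hyperplane $\Pi$ contains fewer than $d$ points of $S$, then adding a new generic point of $\Pi$ to $S$ preserves general position.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), apply the linear equations of $G$ and compare coefficients. For (b), a point outside $F$, a basis of $F$ and the added generic points are independent by (a). For (c), a flat spanned by at most $d$ points of $S$ can contain $\Pi$ only if it equals $\Pi$ and there are exactly $d$ such points.
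\end{proof}

Call a point \emph{explicit} if its coordinates are given as integer polynomials of degree $O(1)$ in $O(1)$ indeterminates. Every point constructed below arises from a bounded number of rational operations, so it is explicit after clearing denominators.

\begin{lemma}\label{lem:specialize}
Given a family of explicit points, one can compute in polynomial time a family in $\Q^d$ with the same subfamilies in general position.
\end{lemma}
\begin{proof}
Apply a generic linear map so that all first coordinates are nonzero. List these coordinates, together with one nonzero maximal minor for each independent subfamily. This gives polynomially many nonzero polynomials of bounded degree.

Substitute integers for the indeterminates one at a time. In each step, each listed polynomial becomes identically zero for only $O(1)$ values, so a search in a polynomial range finds a value that keeps all of them nonzero. Dependent subfamilies stay dependent. Finally divide each point by its first coordinate.
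\end{proof}

\subsection{Memories}

\begin{definition}
A \emph{memory} with address set $A$ consists of disjoint finite families of points, called \emph{blocks}, and a hyperplane $\Pi_B\supseteq B$ for each block $B$. Each address $a\in A$ has a set $R(a)$ of blocks, a family $\sigma(a)$ consisting of one point from each block of $R(a)$, and a distinguished member $q_a$ of $\sigma(a)$, called its \emph{cell}. We require the following.
\begin{enumerate}
\item[(M1)] The family $\sigma(a)$ is in general position, and none of its points lies on the hyperplane of a block other than its own.
\item[(M2)] Every family in general position that meets all blocks of $R(a)$ contains $q_a$.
\item[(M3)] If $b\ne a$, then $q_b\notin\sigma(a)$.
\end{enumerate}
\end{definition}

Blocks that belong to no $R(a)$ can be discarded. By (M1) we may therefore assume that the hyperplanes $\Pi_B$ are distinct. We \emph{store} a set $T\subseteq A$ by deleting the cells $q_a$ with $a\notin T$. If $a\in T$, then all of $\sigma(a)$ survives. If $a\notin T$, then no surviving family in general position meets all blocks of $R(a)$.

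We say that dimension $d$ \emph{has memories of exponent $E$} if, for every $K\ge2$, one can compute in time $K^{O(1)}$:
\begin{itemize}
\item a memory with address set $[K]^E$ and $O(K)$ blocks, with explicit points and explicit bases for the hyperplanes;
\item a circuit of size $K\log^{O(1)}K$ that maps an address $a$ to the indicator vector of $R(a)$.
\end{itemize}
In our constructions, membership of a block in $R(a)$ is decided by $O(1)$ arithmetic operations and comparisons on the entries of $a$. The efficiency conditions are thus immediate, and we only verify (M1)--(M3).

\subsection{The composition}

Assume that dimension $d$ has memories of exponent $E$. Let $L$ be an NP-complete language in which appending zeros to a string does not affect membership. We are given strings $w_a\in\{0,1\}^s$ for $a\in[K]^E$, and we build an instance that is positive exactly when one of them is in $L$.

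\para{Intuition.}
A solution guesses an address $a$, a string $w$ and a witness for $w\in L$. It then confirms that $w=w_a$ by reading $s$ memories at the address $a$.

\para{The construction.}
For $i\in[s]$ and $\beta\in\{0,1\}$, take a copy $M_{i,\beta}$ of the memory, apply its own generic linear map to it, and store $\{a:w_a[i]=\beta\}$ in it. For an address $a$ and a string $w\in\{0,1\}^s$, let $R(a,w)$ be the union over $i$ of the sets $R(a)$ in the copies $M_{i,w[i]}$.

There is a 3-CNF formula $\Phi$ with a variable $r_B$ for each block $B$ of each copy, and further auxiliary variables, with the following property. The restrictions of its satisfying assignments to the variables $r_B$ are exactly the indicator vectors of the sets $R(a,w)$ with $w\in L$. To obtain $\Phi$, convert to 3-CNF a circuit that takes $a$, $w$ and a witness, checks the witness, and computes $R(a,w)$. Its size is $O(K(s\log K)^{c_1})$, where $c_1$ is a constant independent of $K$ and $s$.

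Create an empty block with a generic hyperplane for each variable and each clause of $\Phi$. Then add the following generic points of $\Pi_B$ to each block $B$.
\begin{itemize}
\item A memory block gets one \emph{option}, called its \emph{escape}.
\item A variable block gets two options, one for each truth value.
\item A clause block gets one option for each of its literals.
\item Every block also gets $d-1$ \emph{fillers}.
\end{itemize}
The option for a literal \emph{conflicts} with the variable option that makes the literal false. The escape of $B$ conflicts with the option that makes $r_B$ true. For each conflict $\{x,y\}$, take a generic hyperplane $\Gamma_{xy}$ through the line $xy$ and add $d-1$ generic points of it, called \emph{blockers}. In the plane this is the edge gadget of~\cite{ghoshroy,froese}.

Let $P$ consist of all points of all blocks and all blockers, and set
\[
k=d\cdot(\text{number of blocks})+(d-1)\cdot(\text{number of conflicts})=O\bigl(K(s\log K)^{c_1}\bigr).
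\]

\begin{lemma}\label{lem:or}
The family $P$ contains $k$ points in general position if and only if some $w_a$ is in $L$.
\end{lemma}
\begin{proof}
Let $S$ be a solution. Each block lies on a hyperplane, so it contains at most $d$ points of $S$. By the choice of $k$, the family $S$ contains every blocker and exactly $d$ points of every block. In particular it contains no conflicting pair.

Choose from each block a point of $S$ that is not a filler. The choices in the variable blocks define an assignment, and the choices in the clause blocks show that it satisfies $\Phi$. So the true variables $r_B$ describe a set $R(a,w)$ with $w\in L$. No block of $R(a,w)$ has its escape in $S$, so in each such block we have chosen an original point of the memory. By (M2), the cell $q_a$ is present in $M_{i,w[i]}$ for every $i$. Hence $w_a=w\in L$.

Conversely, let $w_a\in L$, and take a satisfying assignment that describes $R(a,w_a)$. Start with the union $S$ of the families $\sigma(a)$ in the copies $M_{i,w_a[i]}$. Given at most $d+1$ of these points, those in any one copy are independent, so some choice of the linear maps makes them all independent. The generic maps then do so too, and $S$ is in general position. By (M1) and genericity, the block hyperplanes are distinct, and each point of $S$ lies only on that of its own block.

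Next add the options given by the assignment, one option for a true literal in each clause block, the escape of each memory block outside $R(a,w_a)$, and all fillers. By Observation~\ref{obs:generic}(a), each added point lies on no other block hyperplane. Each block ends with $d$ points, so Observation~\ref{obs:generic}(c) shows that $S$ stays in general position. No conflicting pair has been added.

It remains to add the blockers. Fix a conflict $\{x,y\}$, and let $p\in P$ be any point other than $x$, $y$ and their blockers. We claim that $p\notin\Gamma_{xy}$. By Observation~\ref{obs:generic}(b), it is enough to show that $p$ is not on the line $xy$.

Suppose first that $p$ is not a blocker, so that it is earlier than both $x$ and $y$. Then $p$ and $y$ span a line. This line does not contain the block hyperplane of $x$: it would have to equal that hyperplane, and $y$ is not on it. Hence $x,y,p$ are independent by Observation~\ref{obs:generic}(a). Now let $p$ be a blocker of another conflict $\{x',y'\}$. If $p$ were on the line $xy$, then so would be all of $\Gamma_{x'y'}$, including $x'$ and $y'$. This contradicts the first case.

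Thus $\Gamma_{xy}$ contains at most one point of $S$ before its own blockers are added. Observation~\ref{obs:generic}(c) lets us add all blockers, and then $|S|=k$.
\end{proof}

\begin{theorem}\label{thm:memory}
If dimension $d$ has memories of exponent $E$, then \GP{} in $\R^d$ has no kernel with $O(k^{E-\varepsilon})$ points for any $\varepsilon>0$, unless $\collapse$.
\end{theorem}
\begin{proof}
We may assume $\varepsilon<1$. Let $K=s^{c_2}$ for an integer $c_2>(c_1E+1)/\varepsilon$, and let $t=K^E$. Given $t$ strings of length at most $s$, the first player pads them to length $s$, builds $(P,k)$, applies Lemma~\ref{lem:specialize}, and runs the kernel. This leaves
\[
N=O\bigl(K^{E-\varepsilon}(s\log K)^{c_1E}\bigr)
\]
points. By Lemmas~\ref{lem:protocol} and~\ref{lem:or}, the players can decide at cost $O(N\log N)=O(t)$ whether some string is in $L$. Theorem~\ref{thm:dvm} gives $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, which is equivalent to $\collapse$.
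\end{proof}

\section{The plane and three-dimensional space}

We construct memories of exponent $d^2-d+1$ for $d\in\{2,3\}$ in two steps. First we address $K^{d(d-1)}$ cells on one hyperplane. Then we let $K$ such hyperplanes share the same $O(K)$ blocks.

\subsection{Decoders}

\begin{definition}
A \emph{decoder} with address set $A$ consists of a proper flat $F$, a set $W$ of distinct \emph{control points} outside $F$, and, for each $a\in A$, a cell $q_a\in F$ and a \emph{key} $\kappa(a)\subseteq W$. We require the following.
\begin{enumerate}
\item[(D1)] The set $(W\setminus\kappa(a))\cup\{q_a\}$ is in general position.
\item[(D2)] For each $w\in\kappa(a)$, the cell $q_a$ lies in the span of $w$ and $d-1$ control points that belong to no key.
\item[(D3)] The keys are distinct and have equal size.
\end{enumerate}
\end{definition}

If $b\ne a$, then by (D3) some point of $\kappa(b)$ is not in $\kappa(a)$. So (D2) implies that
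\begin{equation}\label{eq:wrong}
(W\setminus\kappa(a))\cup\{q_b\}\ \text{ is not in general position for } b\neq a.
\end{equation}

In this section the control points lie on the moment curve $\gamma(u)=(1,u,\dots,u^d)$, on which distinct points are in general position. For a vector $p=(p_0,\dots,p_d)$ and a polynomial $g=\sum_{i\le d}g_it^i$, write $\langle p,g\rangle=\sum_ig_ip_i$. Since $\langle\gamma(u),g\rangle=g(u)$, the hyperplane spanned by distinct points $\gamma(u_1),\dots,\gamma(u_d)$ has the equation
\begin{equation}\label{eq:span}
\bigl\langle p,\ (t-u_1)\cdots(t-u_d)\bigr\rangle=0 .
\end{equation}
We describe control points and keys by their parameters $u$.

\begin{lemma}\label{lem:dec2}
For $d=2$ there is a decoder with address set $[K]^2$ in which $F$ is a line and $W$ consists of $O(K)$ points of the moment curve.
\end{lemma}
\begin{proof}
Let $X,Y$ be indeterminates and let $F=\{p:p_1=0\}$. The control parameters are $X+x$, $Y+x$, $2(X+x)$ and $2(Y+x)$ for $x\in[K]$. Set
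\[
q_{a,b}=\bigl(1,\ 0,\ -2(X+a)(Y+b)\bigr),\qquad\kappa(a,b)=\{X+a,\ Y+b\}.
\]
By~\eqref{eq:span}, the cell lies on the line through $\gamma(u)$ and $\gamma(u')$ exactly when $uu'=2(X+a)(Y+b)$. By unique factorization, the only such pairs of control parameters are $\{X+a,2(Y+b)\}$ and $\{Y+b,2(X+a)\}$. This gives (D1) and (D2), and (D3) is clear.
\end{proof}

In space we replace pairs with equal products by triples with equal sums and equal sums of squares.

\begin{lemma}\label{lem:dec3}
For $d=3$ there is a decoder with address set $[K]^6$ in which $F$ is a plane and $W$ consists of $O(K)$ points of the moment curve.
\end{lemma}
\begin{proof}
Consider the orthogonal matrices
\[
O_1=\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
O_2=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},\qquad
O_3=\frac17\begin{pmatrix}6&3&-2\\-2&6&3\\3&-2&6\end{pmatrix}.
\]
Their columns sum to $1$. So each of them preserves the sum and the sum of squares of the entries of a vector, and hence the elementary symmetric polynomials $e_1$ and $e_2$. The nine rows are distinct, and the three first rows are linearly independent. Rows of different matrices are never orthogonal: $O_2$ and $O_3$ have no zero entries, and the products of a row of $O_2$ with a row of $O_3$ are $-4/21$, $5/21$ and $20/21$.

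Let $X$ and $Y$ be vectors of three indeterminates each, and let $F=\{p:p_0=0\}$. The control parameters are $r\cdot X+x$ and $r\cdot Y+x$, where $r$ is one of the nine rows, $x\in\frac1{21}\mathbb Z$ and $|x|\le2K$. For an address $(a,b)\in[K]^3\times[K]^3$, put
\[
X'=X+a,\qquad Y'=Y+b,\qquad \Delta_i=e_i(Y')-e_i(X')\quad(i=1,2).
\]
The entries of the six vectors $O_lX'$ and $O_lY'$ are control parameters. Call these vectors the \emph{designated triples}. The key $\kappa(a,b)$ consists of their six first entries. It determines $(a,b)$ because the first rows are independent, so (D3) holds. The cell is
\[
q_{a,b}=\bigl(0,\ \Delta_1,\ \Delta_2,\ e_1(X')\Delta_2-e_2(X')\Delta_1\bigr).
\]
By~\eqref{eq:span}, it lies on the plane given by a triple $\tau$ of distinct control parameters exactly when
\begin{equation}\label{eq:plane}
\bigl(e_2(\tau)-e_2(X')\bigr)\,\Delta_1=\bigl(e_1(\tau)-e_1(X')\bigr)\,\Delta_2 .
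\end{equation}
The designated triples satisfy~\eqref{eq:plane}. Their second and third entries belong to no key, so (D2) holds.

For (D1) it suffices to show that no other triple satisfies~\eqref{eq:plane}. Use the six entries of $X'$ and $Y'$ as the variables. The quadratic form $e_2$ in three variables has rank $3$, so $\Delta_2$ has rank $6$ and is not divisible by the linear form $\Delta_1$. Thus~\eqref{eq:plane} implies $e_1(\tau)-e_1(X')=c_0\Delta_1$ for a rational number $c_0$, and then
\[
e_2(\tau)=(1-c_0)\,e_2(X')+c_0\,e_2(Y').
\]
The quadratic part of the left side has rank at most $3$, so $c_0\in\{0,1\}$. By symmetry let $c_0=0$. Then $\tau$ and $X'$ have the same $e_1$ and $e_2$, so $\sum_{u\in\tau}u^2=X'\cdot X'$.

Setting $X'=0$ shows that each $u\in\tau$ has no constant term and does not involve $Y'$. Hence $\tau=(r_1\cdot X',r_2\cdot X',r_3\cdot X')$ for three rows $r_i$, and the matrix with these rows is orthogonal. The rows therefore belong to the same $O_l$, and $\tau$ is a designated triple up to order.
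\end{proof}

\subsection{Sharing the control blocks}

\para{Intuition.}
Using $K$ separate decoders would take $K^2$ blocks. Instead we take $K$ translates of one decoder. The $K$ copies of a control point are collinear, so they fit into a single block. We must force a solution to use the same translate in all these blocks. To do so we give each translate a \emph{selector} point whose presence excludes all control points of that translate.

\para{The construction.}
Let $d\in\{2,3\}$, and take the decoder of Lemma~\ref{lem:dec2} or~\ref{lem:dec3}. Write $o=(0,\dots,0,1)$. The \emph{abscissa} of a point $y$ with $y_0\ne0$ is $y_1/y_0$.

\begin{lemma}\label{lem:normal}
There is a linear change of coordinates after which the control points still lie on the moment curve and, for every address $a$:
\begin{enumerate}
\item[(i)] $o\notin F$, and $(W\setminus\kappa(a))\cup\{q_a,o\}$ is in general position;
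\item[(ii)] the points of $W\cup\{q_a\}$ have $y_0\ne0$ and distinct abscissae.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta$ be a new indeterminate and use the coordinates $y_i=\langle p,(t-\eta)^{d-i}\rangle$. The point $\gamma(u)$ becomes a multiple of $\gamma(1/(u-\eta))$, and $\gamma(\eta)$ becomes $o$. Since $\gamma(\eta)$ lies in no earlier proper flat, (i) holds.

Statement (ii) is clear for the control points. For the cell, $y_0=\langle q_a,(t-\eta)^d\rangle\ne0$ because $q_a\neq0$. If the cell had the abscissa $1/(u-\eta)$ of a control point, then
\[
0=(u-\eta)y_1-y_0=\bigl\langle q_a,\ (t-\eta)^{d-1}(u-t)\bigr\rangle .
\]
Comparing powers of $\eta$, the vector $q_a$ would annihilate every multiple of $t-u$ of degree at most $d$. It would then be a multiple of $\gamma(u)$, which is impossible since $q_a\in F$ and $\gamma(u)\notin F$.
\end{proof}

We use these coordinates, write $W=\{\gamma(u):u\in U\}$ with the new parameters, and scale the cells so that $y_0=1$. In the following definitions the bracketed coordinate is omitted when $d=2$. When $d=3$, each $*$ is a separate new indeterminate. Let $c,\lambda_1,\dots,\lambda_K$ be new indeterminates, and set
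\[
v=(0,0,1,[*]),\qquad z_j=(1,\lambda_j,\lambda_j^2,[*]),\qquad \alpha_u=\bigl(1,u+c,(u+c)^2,[*]\bigr)
\]
for $j\in[K]$ and $u\in U$. The points $z_j$ are the \emph{selectors} and the points $\alpha_u$ are the \emph{anchors}. Since $o\notin F$, we have $v\notin F$. Define invertible linear maps
\[
T_jy=y+c\,(y_1-\lambda_jy_0)\,v .
\]
They fix $o$ and preserve abscissae. There are three kinds of blocks:
\begin{itemize}
\item the singletons $\{z_j\}$ and $\{\alpha_u\}$, and also $\{o\}$ when $d=3$;
\item for each $u\in U$, the block $S_u=\{T_j\gamma(u):j\in[K]\}$, on the line through $\gamma(u)$ and $v$;
\item for each $j\in[K]$, the block $C_j=\{T_jq_a:a\in A\}$, on the hyperplane $T_jF$.
\end{itemize}
Each block receives a generic hyperplane through the point, line or hyperplane just named. The addresses are the pairs $(j,a)\in[K]\times A$. The set $R(j,a)$ consists of all singletons except $\{z_j\}$, the blocks $S_u$ with $u\notin\kappa(a)$, and $C_j$. The family $\sigma(j,a)$ consists of the points of those singletons together with
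\[
Q=T_j\bigl((W\setminus\kappa(a))\cup\{q_a\}\bigr),
\]
and the cell is $T_jq_a$.

\subsection{Analysis}

\begin{lemma}\label{lem:share}
The construction is a memory with $O(K)$ blocks and $K^{d^2-d+1}$ addresses.
\end{lemma}
\begin{proof}
The counts and (M3) are immediate. Let $\bar y$ denote the first three coordinates of $y$. For $d=3$ this is the projection from $o$.

\emph{Property (M2).} The chord of the parabola through $\bar z_i$ and $\bar\alpha_u$ has height $u^2+c(u-\lambda_i)$ at abscissa $u$, so it contains $\overline{T_i\gamma(u)}$. Thus $z_i$, $\alpha_u$ and $T_i\gamma(u)$, together with $o$ when $d=3$, are $d+1$ dependent points.

A family in general position that meets all blocks of $R(j,a)$ contains all anchors, all $z_i$ with $i\ne j$, and $o$ when $d=3$. Its point in a block $S_u$ of $R(j,a)$ must therefore be $T_j\gamma(u)$. By~\eqref{eq:wrong}, its point in $C_j$ must be $T_jq_a$.

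\emph{General position.} We first show that the points $\bar y$, for $y\in\sigma(j,a)\setminus\{o\}$, are in general position in the plane. By Lemma~\ref{lem:normal}, the set $Q\cup\{o\}$ is in general position. So $\bar Q$ is in general position, and its points have distinct abscissae. The same holds for the projected anchors.

The set $\bar Q$ depends on $\lambda_j$ only through a vertical translation by $-c\lambda_j$, and the anchors do not depend on $\lambda_j$. Take two points from one of these two sets and one point from the other. In their determinant, the coefficient of $\lambda_j$ is $\pm c$ times the difference between the abscissae of the first two points, so the determinant is nonzero. Finally, each $\bar z_i$ with $i\ne j$ involves its own indeterminate $\lambda_i$, so it lies on no line spanned by two other points. This settles the case $d=2$.

For $d=3$, start with $Q\cup\{o\}$ and add the anchors and selectors one at a time. Suppose a new point $y$ lies in the span of at most three previous points. Its last coordinate is a new indeterminate, so this span contains $o$. The previous points include $o$ and are in general position, so $o$ is one of the spanning points. Then $\bar y$ lies in the span of at most two other projected points, a contradiction.

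\emph{Avoiding other hyperplanes.} The selectors, the anchors, the control points and $q_a$ have pairwise distinct abscissae. Every point on the line of $S_u$ other than $v$ has abscissa $u$. For $d=3$, the point $o$ has $y_0=0$ and differs from $v$. So no point of $\sigma(j,a)$ lies on the point or line of another block of the first two kinds. By Observation~\ref{obs:generic}(b), it does not lie on the hyperplane of that block either.

Let $f$ be a linear form defining $F$. The hyperplane $T_iF$ has the equation
\[
f(y)=c\,(y_1-\lambda_iy_0)\,f(v),\qquad\text{where } f(v)\neq0 .
\]
This equation fails for every point that has $y_0\ne0$ and does not involve $\lambda_i$. It fails for $o$ and for $z_i$, because the right side is zero while $f(o)\neq0$ and $f(z_i)\ne0$. The only remaining case is $i=j$ and $y\in Q$. Since $W$ is disjoint from $F$, the only point of $Q$ on $T_jF$ is the cell. This completes (M1).
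\end{proof}

Combining Lemma~\ref{lem:share} with Theorem~\ref{thm:memory} gives our main result.

\begin{theorem}\label{thm:tight}
Let $\varepsilon>0$. Unless $\collapse$, \GP{} has no kernel with $O(k^{3-\varepsilon})$ points in $\R^2$ and no kernel with $O(k^{7-\varepsilon})$ points in $\R^3$.
\end{theorem}

\section{Higher dimensions}

The decoders above use special identities to make several spanned hyperplanes meet $F$ in the same flat. Another way to achieve this is to copy the control points by linear maps that fix $F$ pointwise. For a large flat $F$ this destroys general position, but it works when $F$ has about half the dimension of the space.

\begin{lemma}\label{lem:dechigh}
For every $d\geq2$ there is a decoder with $O(K)$ control points and address set $[K]^{d\lfloor d/2\rfloor}$.
\end{lemma}
\begin{proof}
Let $m=\lfloor d/2\rfloor$, and let $F$ be a coordinate flat of rank $m+1$. Take generic points $u_{j,i,x}$ of $\F^{d+1}$ for $j\in[m]$, $i\in[d]$ and $x\in[K]$. For an address $a\in[K]^{m\times d}$, let $H_{j,a}$ be the hyperplane spanned by the points $u_{j,i,a_{ji}}$ with $i\in[d]$. By genericity,
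\[
q_a=F\cap H_{1,a}\cap\dots\cap H_{m,a}
\]
is a single point. For $j\in[m]$ and $l\in[d]$, let $G_{j,l}$ be the linear map that is the identity on $F$ and sends the remaining coordinate vectors to new generic vectors. Set
\[
W=\{G_{j,l}\,u_{j,i,x}\}_{j,l,i,x},\qquad \kappa(a)=\{G_{j,l}\,u_{j,l,a_{jl}}\}_{j,l}.
\]
The control points are distinct and lie outside $F$, and (D3) is clear. Since $G_{j,l}$ fixes $q_a$, the cell lies on $G_{j,l}H_{j,a}$. This hyperplane is spanned by one point of $\kappa(a)$ and by $d-1$ control points with $i\ne l$, which belong to no key. So (D2) holds.

For (D1), fix $j$ and $l$. We first claim that $q_a$ and the points $u_{j,i,x}$ other than $u_{j,l,a_{jl}}$ are in general position. The $d-1$ points $u_{j,i,a_{ji}}$ with $i\neq l$ span a flat that meets $F$ in rank $m-1$. The $m-1$ generic hyperplanes $H_{j',a}$ with $j'\ne j$ cut this intersection down to zero. So $q_a$ is independent of these $d-1$ points. The other points are generic and do not occur in the definition of $q_a$, which proves the claim.

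Now take at most $d+1$ points of $(W\setminus\kappa(a))\cup\{q_a\}$, and group the control points among them by $(j,l)$. Since $2(d-m+1)>d+1$, at most one group has more than $d-m$ points. If there is such a group, specialize its map to the identity. By the claim, this group is independent, together with $q_a$ if $q_a$ was chosen.

In every other group, the underlying points $u_{j,i,x}$ are independent modulo $F$. A specialization of the map of that group can therefore send them to arbitrary vectors. Choose these vectors so that all the chosen points become independent. Since this holds for one specialization of the maps, it holds for the generic maps.
\end{proof}

\begin{theorem}\label{thm:high}
Let $d\ge4$ and $\varepsilon>0$. Unless $\collapse$, \GP{} in $\R^d$ has no kernel with $O(k^{d\lfloor d/2\rfloor-\varepsilon})$ points.
\end{theorem}
\begin{proof}
Take the decoder of Lemma~\ref{lem:dechigh}. Make each control point a singleton block with a generic hyperplane through it. Put all cells into one further block, with a generic hyperplane through $F$. Let $R(a)$ consist of the cell block and the singletons outside $\kappa(a)$, and let $\sigma(a)=(W\setminus\kappa(a))\cup\{q_a\}$.

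Property (M1) follows from (D1) and Observation~\ref{obs:generic}(b), property (M2) follows from~\eqref{eq:wrong}, and (M3) is immediate. Apply Theorem~\ref{thm:memory}.
\end{proof}

\section{Discussion}

Assuming $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$, the best kernel exponent for \GP{} is $3$ in the plane and $7$ in space. The planar instances of Lemma~\ref{lem:or} are covered by at most $k$ lines, one for each block and each conflict. Hence the exponent is also optimal in the cubic kernel that Froese et al.~\cite{froese} give for the parameter line cover number.

For $d\ge4$ the exponent lies between $d\lfloor d/2\rfloor$ and $d^2-d+1$, and we leave its value open. The missing piece in our construction is a decoder with $K^{d(d-1)}$ cells on a hyperplane. This calls for a set in general position whose spanned hyperplanes frequently meet a fixed hyperplane in the same flat. An incidence bound ruling out such sets could instead be a first step towards a smaller kernel.

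\end{document}
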